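\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mon}{Mon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Rigidity of the diagonal of K3 surfaces and hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehmann and Ottem proved that the diagonal of a very general K3 surface is
the only effective real cycle in its class and spans an extremal ray of the
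pseudoeffective cone. They expected this to hold for every K3 surface. We
prove that it does, and that the corresponding statement for cohomology
classes holds for all known deformation types of compact hyperk\"ahler
manifolds, projective or not.

The result applies to strongly positive closed currents and is
quantitative: the distance in mass from such a current to the diagonal is at
most a constant times the distance between their cohomology classes. The
proof represents currents in the diagonal class as averages of infinitesimal
isometries and uses the positivity of a Segre current along the diagonal.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$ and let $\Delta$ be
the diagonal in $X\times X$. If $X$ is a projective space or a torus, then
$\Delta$ can be moved to general position, whereas if $X$ is a curve of genus
at least two it does not move at all. For a K3 surface the self-intersection
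of $\Delta$ is $24$, so the obstruction that one has for curves is absent.

Lehmann and Ottem, \cite{LO}, studied this question for projective $X$. They
call $\Delta$ \emph{strongly numerically rigid} if, whenever $Z_j$ are
effective $\R$-cycles whose numerical classes tend to that of $\Delta$, the
coefficient of $\Delta$ in $Z_j$ tends to $1$. This implies that $\Delta$ is
the only effective $\R$-cycle in its class and that it spans an extremal ray
of the pseudoeffective cone. They established these two properties for a very
general K3 surface, and for some specific classes, such as surfaces of Picard
rank one and degree divisible by four. In the introduction of \cite{LO} they
state the expectation that the same holds for every K3 surface.

Our purpose is to prove this and to extend it to higher dimensions. We work
with closed strongly positive currents of bidimension $(n,n)$ on $X\times X$.
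These include the effective $\R$-cycles and their limits, and they are
available also when $X$ is not projective. From now on \emph{positive} means
strongly positive. We write $\{T\}$ for the cohomology class of $T$ and
$\|T\|$ for its mass, and we fix a norm $|\cdot|$ on $H^{2n}(X\times X,\R)$.
For earlier work on $(1,1)$-classes containing only one closed positive
current, see \cite{Bo,SSV,LX}.

By a \emph{hyperk\"ahler manifold} we mean a simply connected compact
K\"ahler manifold whose holomorphic $2$-forms are the multiples of one
symplectic form. In dimension two these are the K3 surfaces. A prime divisor
on such a manifold is \emph{exceptional} if its Beauville--Bogomolov square
is negative. We will assume that
\begin{equation}\label{hyp}
\begin{gathered}
b_2(X)\ge5,\text{ and some projective deformation of $X$}\\
\text{contains a prime exceptional divisor.}
\end{gathered}
\end{equation}
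Let $G$ be the finite group of automorphisms of $X$ that act trivially on
$H^*(X,\C)$. The graphs $\Gamma_g$, $g\in G$, are cohomologous to $\Delta$.
Each closed positive current $T$ of bidimension $(n,n)$ has a unique
decomposition
\begin{equation}\label{deco}
T=\sum_{g\in G}a_g[\Gamma_g]+T',
\end{equation}
where $a_g\ge0$ and $T'$ is a closed positive current with no mass on these
graphs.

\begin{thm}\label{main}
Let $X$ be a hyperk\"ahler manifold that satisfies \eqref{hyp}.

(i) The closed positive currents in $\{\Delta\}$ are precisely the convex
combinations of the currents $[\Gamma_g]$, $g\in G$.

(ii) There is a linear form $\beta$ on $H^{2n}(X\times X,\R)$ with
$\beta\{\Delta\}=1$, and a constant $C$, such that for every $T$ as in
\eqref{deco} we have $\beta\{T'\}\le0$ and
\begin{equation}\label{stab}
\Big|1-\sum_{g\in G}a_g\Big|+\|T'\|\le C\,\big|\{T\}-\{\Delta\}\big|.
\end{equation}
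\end{thm}

We do not know whether \eqref{hyp} can be omitted. However, it holds in all
known examples, and in these $G$ is trivial. We thus obtain the following.

\begin{thm}\label{known}
Let $X$ be a K3 surface, or a hyperk\"ahler manifold of $K3^{[m]}$,
generalized Kummer, OG6 or OG10 type. If $T=a[\Delta]+T'$ is a closed
positive current of bidimension $(n,n)$, where $T'$ has no mass on $\Delta$,
then
$$
|1-a|+\|T'\|\le C\,\big|\{T\}-\{\Delta\}\big|,
$$
with $C$ independent of $T$. In particular, the diagonal of every projective
K3 surface, and of every projective manifold of $K3^{[m]}$ type, is strongly
numerically rigid.
\end{thm}

In this situation $-\beta$ is negative on $\Delta$ and nonnegative on every
other irreducible $n$-dimensional subvariety of $X\times X$. In that respect
the diagonal behaves like a negative curve on a surface.

Uniqueness of the current in $\{\Delta\}$ does not by itself give strong
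rigidity, since $[\Delta]$ might be a weak limit of cycles that do not
contain $\Delta$. This is excluded by our next result. Here, and in the rest
of the paper, a \emph{Calabi--Yau manifold} is a simply connected compact
K\"ahler manifold of dimension $n\ge2$ with trivial canonical bundle.
Hyperk\"ahler manifolds are included.

\begin{thm}\label{isol}
Let $X$ be a Calabi--Yau manifold, and let $T_j$ be closed positive currents
of bidimension $(n,n)$ on $X\times X$ with no mass on $\Delta$. Assume that
$T_j$ converges weakly to $c[\Delta]+[Z]$, where $Z$ is an effective
$\R$-cycle, possibly zero, with $\dim(|Z|\cap\Delta)\le n-2$. Then $c=0$.
\end{thm}

The proof of Theorem~\ref{main} starts from the fact that a closed positive
current in $\{\Delta\}$ is directed by graphs of linear isometries of any
Ricci-flat K\"ahler metric. It is therefore positive for all complex
structures on a twistor line, and so we are free to deform $X$. We deform it
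to a manifold with so many exceptional divisors that their equations give
local coordinates. The current must preserve each of these divisors, and this
forces it to be a sum of graphs.

\smallskip
Section~\ref{prel} contains background material and an estimate for strict
transforms. In Section~\ref{isom} we describe the currents in the diagonal
class and give a criterion for rigidity. The deformation to which the
criterion applies is constructed in Section~\ref{defo}.
Theorem~\ref{isol} is proved in Section~\ref{segre}, and Theorems~\ref{main}
and~\ref{known} in Section~\ref{proofs}. We end with some examples in
Section~\ref{examples}.

\section{Preliminaries}\label{prel}

We normalize $d^c$ so that $dd^c\log|z|^2=[0]$ in $\C$. The projections
$X\times X\to X$ are $p_1$ and $p_2$, and for a form $\alpha$ on $X$ we put
$\alpha_i=p_i^*\alpha$. Given a K\"ahler form $\omega$ on $X$ we let
$\kappa=\omega_1+\omega_2$ and $\|T\|=\int T\w\kappa^n$. Note that $\|T\|$
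depends linearly on $\{T\}$.

\subsection{Positive currents}
Let $M$ be a compact K\"ahler manifold. If $\Phi$ is a $2p$-form and $\xi$ is
a complex $p$-plane tangent to $M$, let $\Phi(\xi)$ be the quotient of
$\Phi|_\xi$ by the volume form of $\xi$. A current $T$ of bidimension $(p,p)$
is positive if $\langle T,\Phi\rangle\ge0$ whenever $\Phi(\xi)\ge0$ for all
$\xi$, see \cite[Chapter~III.1]{De}. By the Hahn--Banach and Riesz theorems
this holds if and only if
\begin{equation}\label{repr}
\langle T,\Phi\rangle=\int\Phi(\xi)\,dm(\xi)
\end{equation}
for some finite positive measure $m$ on the Grassmann bundle. We fix such an
$m$ and speak of \emph{almost every plane of $T$}.

We use two standard results from \cite[Chapter~III.2]{De}. By the
Skoda--El~Mir theorem, a closed positive current of finite mass on the
complement of an analytic set extends by zero to a closed positive current.
By the support theorem, a closed positive current of bidimension $(p,p)$
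supported on a $p$-dimensional analytic set is a linear combination of the
components of this set. Together they give \eqref{deco}.

\begin{lma}\label{tangent}
Let $T$ be a closed positive current of bidimension $(p,p)$, $p\ge1$, and let
$v$ be a smooth real function on an open set $U$ that vanishes on
$U\cap\supp T$. Then $dv$ vanishes on almost every plane of $T$ over $U$.
\end{lma}

\begin{proof}
Since $T$ has order zero, $vT=0$, and hence $dv\w T=0$ in $U$. If $\omega_M$
is a K\"ahler form, it follows that $T\w dv\w d^cv\w\omega_M^{p-1}=0$. The
form $dv\w d^cv\w\omega_M^{p-1}$ is nonnegative on each complex $p$-plane
$\xi$, and it vanishes on $\xi$ only if $dv|_\xi=0$.
\end{proof}

\subsection{Strict transforms}\label{strict}
Let $\pi\colon Y\to X\times X$ be the blow-up of $\Delta$ and put
$\rho=p_1\circ\pi$. The exceptional divisor $E$ is the bundle of lines in
$TX$, with projection $\rho|_E$, and $\mathcal O(E)|_E$ is the tautological
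line bundle. We give the latter the metric induced by $\omega$ and extend
this metric to $\mathcal O(E)$. If $s$ is the section that defines $E$ and
$\varphi=\log|s|^2$, then
$$
dd^c\varphi=[E]+\theta,
$$
where $\theta$ is smooth and $\theta|_E$ is the Chern form of
$\mathcal O_E(1)$. We fix $C_0$ so large that $\Theta=C_0\pi^*\kappa+\theta$
is a K\"ahler form. We also fix a smooth convex function $\chi$ that is
constant on $(-\infty,-2]$ and satisfies $\chi(t)=t$ for $t\ge0$. Thus
$0\le\chi'\le1$.

For cycles, the two inequalities in the next lemma correspond to the mass
formula and to the effectivity of the first Segre current in the analytic
St\"uckrad--Vogel theory, cf.\ \cite[Sections~2.5 and~4]{AESWY}. Related
estimates for currents are found in \cite{DS}. We include the short proof.

\begin{lma}\label{mass}
Let $T$ be a closed positive current of bidimension $(n,n)$ on $X\times X$
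with no mass on $\Delta$. Its pullback to $Y\setminus E$ extends by zero to a
closed positive current $\widetilde T$ on $Y$, and
\begin{equation}\label{segreineq}
\int\widetilde T\w\Theta^n\le C_0^n\|T\|,\qquad
\int\widetilde T\w\theta\w\rho^*\omega^{n-1}\le0.
\end{equation}
\end{lma}

\begin{proof}
The function $\varphi_k=\chi(\varphi+k)-k$ is constant near $E$, so it is a
smooth function on $X\times X$. We have
$$
dd^c\varphi_k=\chi'(\varphi+k)\theta+\chi''(\varphi+k)\,d\varphi\w d^c\varphi
\ge\chi'(\varphi+k)\theta .
$$
Hence $C_0\kappa+dd^c\varphi_k$ is semipositive, and it equals $\Theta$ where
$\varphi>-k$. By Stokes' theorem,
$$
\int_{\{\varphi>-k\}}T\w\Theta^n\le\int T\w(C_0\kappa+dd^c\varphi_k)^n
=C_0^n\|T\|.
$$
Letting $k\to\infty$ we get the first inequality, and $\widetilde T$ is
closed by the Skoda--El~Mir theorem. Moreover,
$$
0=\int T\w dd^c\varphi_k\w\omega_1^{n-1}
\ge\int\chi'(\varphi+k)\,\widetilde T\w\theta\w\rho^*\omega^{n-1}.
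$$
Since $\widetilde T$ has no mass on $E$, the second inequality follows by
dominated convergence.
\end{proof}

\subsection{Ricci-flat metrics}\label{ricci}
Let $X$ be a Calabi--Yau manifold. Each K\"ahler class contains a unique
Ricci-flat K\"ahler form $\omega$, \cite{Yau}, and
$$
\mu:=\omega^n=i^{n^2}\Omega\w\overline\Omega
$$
for a holomorphic $n$-form $\Omega$. There are no nonzero parallel vector
fields, since $b_1(X)=0$. By Bochner's theorem there are therefore no nonzero
Killing fields, and so the isometry group is finite. By uniqueness of
$\omega$ it contains the group $G$ of cohomologically trivial automorphisms.

The metric is real-analytic and complete, and $X$ is simply connected. Hence
each isometry between connected open subsets extends to an isometry of $X$,
\cite[Chapter~VI, Corollary~6.4]{KN}. If the local isometry is holomorphic,
then so is its extension, by analytic continuation.

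We say that a prime divisor $D$ is \emph{rigid} if $[D]$ is the only closed
positive current in $\{D\}$.

\subsection{Hyperk\"ahler manifolds}\label{hk}
Let $X$ be hyperk\"ahler. The Beauville--Bogomolov form $q$ on
$\Lambda=H^2(X,\Z)$ has signature $(3,b_2-3)$, and its signature on
$H^{1,1}(X,\R)$ is $(1,b_2-3)$. Distinct prime divisors satisfy
$q(D,D')\ge0$. Birational self-maps are isomorphisms in codimension one and
preserve $q$. By the local Torelli theorem the small deformations of $X$ are
parametrized by the positive planes in $\Lambda_\R$ close to the real part of
$H^{2,0}\oplus H^{0,2}$. A hyperk\"ahler manifold is projective if it has an
integral $(1,1)$-class of positive square. For these facts see \cite{Hu,Bo}.

A Ricci-flat K\"ahler metric on $X$ is K\"ahler for a sphere of complex
structures $aI+bJ+cK$, called a \emph{twistor line}. We will use the
following results. In (c) to (f), $X$ is assumed to be projective.

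\smallskip
(a) Two deformation equivalent hyperk\"ahler manifolds are connected by a
finite chain of twistor lines, \cite[Theorem~3.1]{V2}; see also
\cite[Section~2]{MMV}.

(b) If $b_2\ge5$, the monodromy group has finite index in $O(\Lambda)$,
\cite{V3}, \cite[Theorem~8.2]{BL}. We let $\Mon_{Hdg}$ be its subgroup of
Hodge isometries.

(c) Prime exceptional divisors are rigid, \cite[Section~3 and
Theorem~4.5]{Bo}.

(d) The class of a prime exceptional divisor is effective on each small
deformation of $X$ on which it remains of type $(1,1)$. For a general such
deformation this is \cite[Proposition~6.6]{Ma}, and for the others it follows
by semicontinuity.

(e) The reflections in prime exceptional divisors preserve $\Lambda$ and
generate a normal subgroup $W$ of $\Mon_{Hdg}$. The mirrors of the
reflections in $W$ are locally finite in the positive cone of
$H^{1,1}(X,\R)$ and cut it into chambers, which $W$ permutes transitively.
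There is a chamber whose stabilizer in $\Mon_{Hdg}$ consists of the operators
induced by birational self-maps of $X$. See \cite[Section~6, in particular
Theorem~6.18]{Ma}.

(f) Let $f$ be a birational self-map of $X$ such that $f^*$ has an eigenvalue
of modulus greater than $1$ on $H^2(X,\C)$. Then there is no $f$-invariant
rational fibration $X\dashrightarrow B$ with $0<\dim B<n$,
\cite[Main Theorem]{LB}.

\section{Positive currents in the diagonal class}\label{isom}

In this section $X$ is a Calabi--Yau manifold with a Ricci-flat K\"ahler form
$\omega$, and $\CC(X)$ is the set of closed positive currents in
$\{\Delta\}$.

\begin{df}
The diagonal of $X$ is \emph{rigid modulo $G$} if each $T\in\CC(X)$ is a
convex combination of the currents $[\Gamma_g]$, $g\in G$.
\end{df}

Let $\mathcal I$ be the compact space of triples $(x,y,A)$, where
$A\colon T_xX\to T_yX$ is a complex linear isometry. The first step of the
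next proof uses the same test forms as the proof in \cite{LO} that a
homologically big diagonal excludes holomorphic forms.

\begin{prop}\label{average}
If $T\in\CC(X)$, then there is a positive measure $m$ on $\mathcal I$ such
that
\begin{equation}\label{avg}
\langle T,\Phi\rangle=\int_{\mathcal I}
\frac{(\mathrm{id},A)^*\Phi_{(x,y)}}{\mu_x}\,dm(x,y,A)
\end{equation}
for all $2n$-forms $\Phi$. Both projections of $m$ to $X$ are equal to $\mu$.
If $\alpha$ is a holomorphic form on $X$, then $A^*\alpha_y=\alpha_x$ almost
everywhere.
\end{prop}

\begin{proof}
Let $\alpha$ be a holomorphic $k$-form and put $\eta=\alpha_1-\alpha_2$. The
form $i^{k^2}\eta\w\bar\eta\w\kappa^{n-k}$ is closed and restricts to zero on
$\Delta$, so its pairing with $T$ vanishes. Its value on a complex $n$-plane
$\xi$ is a positive multiple of $|\eta|_\xi|^2$. Hence $\alpha_1=\alpha_2$ on
almost every plane of $T$. Taking $\alpha=\Omega$, we find that $\mu_1=\mu_2$
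on almost every plane $\xi$.

Now consider the closed form $\Psi=\kappa^n-2^n\mu_1$, which also restricts
to zero on $\Delta$. If $\mu_1$ and $\mu_2$ vanish on $\xi$, then
$\Psi(\xi)>0$. Otherwise $\xi$ is the graph of a linear map $A$, and the
eigenvalues $s_1,\ldots,s_n$ of $A^*\omega$ with respect to $\omega$ have
product $1$. Then
$$
\Psi(\xi)=\Big(\prod_{j=1}^n(1+s_j)-2^n\Big)\mu_1(\xi)\ge0,
$$
since $1+s_j\ge2\sqrt{s_j}$, and equality holds only if all $s_j=1$. As
$\langle T,\Psi\rangle=0$, almost every plane is the graph of an isometry.
After rescaling the measure, \eqref{repr} becomes \eqref{avg}.

Finally, if $\psi$ is a smooth function on $X$, then $p_i^*(\psi\mu)$ is
closed, and so its pairing with $T$ is $\int\psi\mu$. Thus both projections
of $m$ are $\mu$.
\end{proof}

The next result is a version for currents of Verbitsky's argument, \cite{V1},
that a subvariety with an $SU(2)$-invariant class is trianalytic.

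\begin{prop}\label{twistor}
For hyperk\"ahler manifolds, rigidity of the diagonal modulo $G$ depends only
on the deformation type.
\end{prop}

\begin{proof}
Let $I$ be the complex structure of $X$ and let $L$ be another complex
structure on the twistor line of $\omega$. Let $T\in\CC(X,I)$. By
Proposition~\ref{average}, almost every $A$ in \eqref{avg} preserves the
metric and the holomorphic form $\omega_J+i\omega_K$. It therefore commutes
with $I$, $J$ and $K$, and hence with $L$. Since $\mu=\omega_L^n$, formula
\eqref{avg} shows that $T$ is positive of bidimension $(n,n)$ on
$(X,L)\times(X,L)$. Closedness and the de~Rham class do not involve the
complex structure. Thus $\CC(X,I)\subset\CC(X,L)$, and equality holds by
symmetry.

An element of $G$ preserves the metric and $\omega_J+i\omega_K$, so the group
$G$ is also the same for $I$ and $L$. The proposition now follows from
Section~\ref{hk}(a).
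\end{proof}

Given $T\in\CC(X)$, let $m=\int m_x\,d\mu(x)$ be the disintegration of $m$
along the first projection. For an integrable form $\alpha$ on $X$ put
$$
(P\alpha)_x=\int A^*\alpha_y\,dm_x(y,A).
$$
By Proposition~\ref{average} and Jensen's inequality, $P$ has norm at most
$1$ on $L^1$ and on $L^2$. It preserves bidegrees, semipositivity of
$(1,1)$-forms, and integrals of functions. If $\alpha$ and $\gamma$ are
smooth, then
$$
\int P\alpha\w\gamma=\langle T,\alpha_2\w\gamma_1\rangle .
$$
Since $T$ is closed it follows that $dP\alpha=Pd\alpha$ in the sense of
currents, and then by bidegree that $d^cP\alpha=Pd^c\alpha$. Since
$\{T\}=\{\Delta\}$, the current $P\alpha$ is cohomologous to $\alpha$ if
$\alpha$ is closed. If $\alpha$ is harmonic, then $P\alpha-\alpha$ is thus
orthogonal to $\alpha$ in $L^2$. Since $P$ does not increase the $L^2$-norm,
we get
\begin{equation}\label{harm}
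P\alpha=\alpha\quad\text{for harmonic }\alpha.
\end{equation}

For a prime divisor $D$ we write $[D]=\theta_D+dd^cu_D$, where $\theta_D$ is
harmonic. The function $u_D$ is smooth outside $D$ and has logarithmic
singularities along $D$. In particular it is in $L^2$.

\begin{lma}\label{potential}
If $T\in\CC(X)$ and $D$ is rigid, then $u_D(x)=u_D(y)$ for all
$(x,y)\in\supp T$ with $x,y\notin D$.
\end{lma}

\begin{proof}
Put $u=u_D$ and $u_k=\chi(u+k)-k$. The functions $u_k$ are smooth and tend to
$u$ in $L^1$. Since $dd^cu=-\theta_D$ outside $D$,
$$
\theta_D+dd^cu_k\ge\big(1-\chi'(u+k)\big)\theta_D,
$$
and the right-hand side tends to $0$ in $L^1$. We apply $P$, use
\eqref{harm}, and let $k\to\infty$. This gives $\theta_D+dd^cPu\ge0$. Since
$D$ is rigid, this current is $[D]$, and so $Pu-u$ is constant. The constant
is $0$ because $P$ preserves integrals. Hence
$$
\int|u(x)-u(y)|^2\,dm=2\int u^2\,\mu-2\int u\,Pu\;\mu=0.
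$$
The lemma follows, since $u$ is continuous outside $D$ and $\supp T$ is the
support of the projection of $m$ to $X\times X$.
\end{proof}

\begin{prop}\label{criterion}
Assume that there are meromorphic functions $h_1,\ldots,h_n$ on $X$, with
$dh_1\w\cdots\w dh_n\not\equiv0$, such that all components of their divisors
are rigid. Then the diagonal of $X$ is rigid modulo $G$.
\end{prop}

\begin{proof}
Let $U$ be the dense Zariski open set where the $h_i$ are holomorphic and
nonvanishing and have independent differentials. If $h_i$ has divisor
$\sum c_DD$, then $\sum c_D\theta_D$ is harmonic and exact, and hence zero.
Thus $\log|h_i|^2-\sum c_Du_D$ is constant.

Let $T\in\CC(X)$. By Lemma~\ref{potential} the functions
$$
v_i(x,y)=\log|h_i(y)|^2-\log|h_i(x)|^2
$$
vanish on $\supp T\cap(U\times U)$. By Lemma~\ref{tangent}, $dv_i$ vanishes
on almost every plane of $T$ over $U\times U$. The planes are complex, so
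$\partial v_i$ vanishes on them as well.

Take $(x_0,y_0)\in\supp T\cap(U\times U)$. Near this point we have
coordinates $(z,t)$, ranging over a polydisc, given by
$$
z_i=\log\frac{h_i(x)}{h_i(x_0)},\qquad
t_i=\log\frac{h_i(y)}{h_i(y_0)}-z_i.
$$
Since $dt_i=\partial v_i$, almost every plane of $T$ equals $\{dt=0\}$ here.
Hence
$$
T=\tau\; i\,dt_1\w d\bar t_1\w\cdots\w i\,dt_n\w d\bar t_n
$$
for a positive distribution $\tau$, and $dT=0$ means that $\tau$ is
independent of $z$. The origin is in $\supp T$, and therefore so is the whole
plaque $\{t=0\}$.

The set of points at which the plane $\{dt=0\}$ is the graph of an isometry
is closed in the polydisc and carries all the mass of $T$ there. It thus
contains the plaque, which is consequently the graph of a local holomorphic
isometry. By Section~\ref{ricci}, $(x_0,y_0)\in\Gamma_g$ for some $g$ in the
finite group $H$ of holomorphic isometries of $X$.

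Since both projections of $m$ are $\mu$, $T$ has no mass outside $U\times U$.
It is therefore supported on the union of the graphs $\Gamma_g$, $g\in H$,
and by the support theorem $T=\sum_{g\in H}a_g[\Gamma_g]$ with $a_g\ge0$. Now
$\{T\}=\{\Delta\}$ means that $\sum a_gg^*$ is the identity on harmonic
forms. In particular $\sum a_g=1$. The operators $g^*$ are unitary, so by
strict convexity of the unit ball $g^*$ is the identity whenever $a_g>0$.
\end{proof}

\section{Deformations with many exceptional divisors}\label{defo}

We now construct a deformation to which Proposition~\ref{criterion} applies.
The idea of obtaining self-maps from rank two lattices that represent no
small numbers is taken from Amerik and Verbitsky, \cite{AV}. We need the
following form of it.

\begin{lma}\label{lattice}
Let $(\Lambda',q)$ be a nondegenerate lattice of rank at least $4$, let $\Pi$
be a plane in $\Lambda'_\R$, and let $b>0$. There are primitive rank two
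sublattices $N_0\subset\Lambda'$, spanning planes arbitrarily close to $\Pi$,
such that $|q(v)|>b$ for all nonzero $v\in N_0$.
\end{lma}

\begin{proof}
Choose an odd prime $p>b$ such that the discriminant of $\Lambda'$ is a
nonzero square modulo $p$. Then $\Lambda'/p\Lambda'$ contains a totally
isotropic plane. Indeed, this holds for any nondegenerate form of rank at
least $5$, and a form of rank $4$ with square discriminant is split.

Lift a basis of this plane to $v_1,v_2\in\Lambda'$, and choose
$v_1^*,v_2^*\in\Lambda'$ with $q(v_i,v_j^*)\equiv\delta_{ij}$ modulo $p$. If
$v_i$ is replaced by $v_i+p\sum_jc_{ij}v_j^*$, the Gram matrix changes by
$p(c_{ij}+c_{ji})$ modulo $p^2$. We can thus arrange that
$$
q(a_1v_1+a_2v_2)\equiv p\,(a_1^2-ra_2^2)\pmod{p^2},
$$
where $r$ is a nonsquare modulo $p$. This is unaffected if we add elements of
$p^2\Lambda'$ to $v_1$ and $v_2$, and in that way we can bring their span as
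close to $\Pi$ as we like.

Let $N_0$ be the saturation of $\Z v_1+\Z v_2$. Since $v_1$ and $v_2$ are
independent modulo $p$, they form a basis of $N_0\otimes\Z_p$. It follows
that $q(v)$ has finite odd $p$-adic valuation for each nonzero $v\in N_0$.
Hence $|q(v)|\ge p$.
\end{proof}

\begin{prop}\label{many}
A hyperk\"ahler manifold that satisfies \eqref{hyp} has a projective
deformation $X'$ with algebraically independent rational functions
$h_1,\ldots,h_n$ such that all components of their divisors are exceptional.
\end{prop}

\begin{proof}
We first choose $X'$. Let $X_0$ be a projective deformation with a prime
exceptional divisor of class $\delta\in\Lambda$. The space
$\delta^\perp\cap H^{1,1}(X_0,\R)$ has signature $(1,b_2-4)$, so it contains
a plane $\Pi$ of signature $(1,1)$. Let $d$ be the absolute value of the
discriminant of $\Lambda$. We apply Lemma~\ref{lattice} with
$\Lambda'=\Lambda\cap\delta^\perp$ and $b=2d\,q(\delta)^2$, and get a lattice
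$N_0$ of signature $(1,1)$. Let $N$ be the saturation of $N_0\oplus\Z\delta$
in $\Lambda$. It has signature $(1,2)$.

If the span of $N_0$ is close to $\Pi$, then $N_\R^\perp$ contains positive
planes close to the period of $X_0$. For a very general such plane, the
integral classes orthogonal to it are exactly those in $N$. (If $b_2=5$, the
plane is $N_\R^\perp$ itself.) We let $X'$ be the corresponding small
deformation of $X_0$. Its Picard group is $N$, so it is projective. By
Section~\ref{hk}(d), $\delta$ is effective on $X'$. Since $q(\delta)<0$, some
component of a divisor in this class is exceptional. Thus the reflection
group $W$ of $X'$ is nontrivial.

\smallskip
Next we construct a birational self-map of $X'$. Let $\mathcal P_0$ be the
intersection of the positive cone with the span of $N_0$. We claim that no
mirror of $W$ meets $\mathcal P_0$, except possibly $\delta^\perp$. Write the
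mirror as $e^\perp$ with $e\in N$ primitive. Since the reflection preserves
$\Lambda$, $q(e)$ divides $2q(e,\lambda)$ for all $\lambda\in\Lambda$.
Moreover $q(e,\Lambda)=k\Z$, where $k$ divides $d$, because $e/k$ has order
$k$ in the discriminant group. Hence $|q(e)|\le2d$. The vector
$e_0=q(\delta)e-q(e,\delta)\delta$ lies in $N\cap\delta^\perp=N_0$, and
$$
q(e_0)=q(\delta)^2q(e)-q(\delta)q(e,\delta)^2\ge-b.
$$
By the choice of $N_0$, either $e_0=0$ or $q(e_0)>0$. In the first case
$e^\perp=\delta^\perp$. In the second case
$q(\delta)q(e,\alpha)=q(e_0,\alpha)\ne0$ for all $\alpha\in\mathcal P_0$,
since $N_0$ has signature $(1,1)$. This proves the claim.

The lattice $N_0$ is indefinite and does not represent zero. By the theory of
Pell's equation it has an isometry with real eigenvalues $\lambda>1$ and
$1/\lambda$. We extend it by the identity on $N_0^\perp$. By
Section~\ref{hk}(b), a positive power $\gamma$ of this extension preserves
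$\Lambda$ and belongs to $\Mon_{Hdg}$. It preserves $\mathcal P_0$ and fixes
$\delta$. Take $\alpha\in\mathcal P_0$. By the claim and the local finiteness
of the mirrors, the segment from $\alpha+\epsilon\delta$ to
$\gamma\alpha+\epsilon\delta$ meets no mirror if $\epsilon>0$ is small. Hence
$\gamma$ preserves a chamber. By Section~\ref{hk}(e), a $W$-conjugate of
$\gamma$ is equal to $f^*$ for a birational self-map $f$ of $X'$.

\smallskip
We now show that $X'$ has infinitely many prime exceptional divisors. The
only rational line in $N_\Q$ preserved by a positive power of $\gamma$ is
$\Q\delta$. Choose $\sigma\in O(N_\Q)$ with $\sigma\delta\notin\Q\delta$, and
extend it by the identity on $N^\perp$. Since $\sigma\Lambda$ is
commensurable with $\Lambda$, a positive power of $\sigma\gamma\sigma^{-1}$
also belongs to $\Mon_{Hdg}$. Thus no rational line in $N_\Q$ is invariant
under $\Mon_{Hdg}$. As $W$ is nontrivial and normal, the classes of the prime
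exceptional divisors cannot all be proportional. One of them is therefore
outside the line in $N_\Q$ fixed by $f^*$, and its orbit under $f^*$ is
infinite. This orbit consists of classes of prime exceptional divisors.

Let $F\subset\C(X')$ be the field generated by the rational functions whose
divisors have only exceptional components. Since the Picard group has rank
three, some nontrivial combination of prime exceptional divisors is
principal, and so $F\neq\C$. Moreover $f^*F=F$. The algebraic closure of $F$
in $\C(X')$ is the function field of a projective manifold $B$, and
$X'\dashrightarrow B$ is an $f$-invariant fibration with $\dim B>0$. By
Section~\ref{hk}(f), $\dim B=n$. Hence there are $n$ algebraically
independent functions among the generators of $F$.
\end{proof}

\section{Limits along the diagonal}\label{segre}

In this section we prove Theorem~\ref{isol}. We use the notation of
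Section~\ref{strict}, with $\omega$ Ricci-flat, and let $R$ be the curvature
tensor of $\omega$.

The Levi-Civita connection splits $TE$ into the vertical subbundle and a
complex horizontal subbundle $\HH$. By the standard formula for the curvature
of $\mathcal O_E(1)$, see \cite[Chapter~V.15]{De}, we have
$\theta|_E=\theta_v+\theta_h$. Here $\theta_v$ is the Fubini--Study form of
the fibres, extended so that its kernel is $\HH$. At a point $[e]$ with
$|e|=1$, $\theta_h$ is the pullback of $-\frac{i}{2\pi}\langle Re,e\rangle$.
The trace of the latter form is a multiple of the Ricci curvature of $e$, so
\begin{equation}\label{vertical}
\theta\w\rho^*\omega^{n-1}=\theta_v\w\rho^*\omega^{n-1}\quad\text{on }E.
\end{equation}

\begin{lma}\label{null}
Let $e\in T^{1,0}_xX$ be a unit vector. If $R(v,w)e\in\C e$ for all $v,w$,
then $R(v,w)e=0$ for all $v,w$.
\end{lma}

\begin{proof}
For $v,w\in T^{1,0}_xX$ write $R(v,\bar w)e=a(v,\bar w)e$. Then $a$ is a
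Hermitian form. By the Bianchi identity $R(e,\bar w)v=a(v,\bar w)e$. Taking
the trace in $v$ we get $a(e,\bar w)=0$, since the Ricci tensor vanishes.
Hence also $a(v,\bar e)=0$. By the K\"ahler symmetries of $R$,
$$
a(v,\bar w)=\langle R(v,\bar w)e,e\rangle=\langle R(v,\bar e)e,w\rangle
=a(v,\bar e)\langle e,w\rangle=0 .
$$
This suffices, since $R$ has type $(1,1)$.
\end{proof}

\begin{prop}\label{horizontal}
Let $S$ be a closed positive current of bidimension $(n,n)$ on $Y$, supported
on $E$, such that $\int S\w\theta\w\rho^*\omega^{n-1}\le0$. Then $\rho_*S=0$.
\end{prop}

\begin{proof}
The closed current $\rho_*S$ equals $c[X]$ for some $c\ge0$. By
Lemma~\ref{tangent}, almost every plane $\xi$ of $S$ is tangent to $E$, so we
may regard $S$ as a closed current on $E$. The form \eqref{vertical} is
nonnegative on each such plane. By the assumption it therefore vanishes on
almost all of them.

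Let $r$ be the complex rank of $d\rho|_\xi$. If $r=n$, then \eqref{vertical}
vanishes on $\xi$ only if $\theta_v|_\xi=0$, that is, if $\xi=\HH$. If
$r=n-1$, then the kernel of $d\rho|_\xi$ is a vertical line, and
\eqref{vertical} is strictly positive on $\xi$. Thus almost every plane is
either horizontal or has $r\le n-2$.

The pullback of a form on $X$ of degree at least $2n-2$ vanishes on the
planes with $r\le n-2$. Hence there is a positive measure $\nu$ on $E$ such
that
\begin{equation}\label{nu}
\langle S,\Phi\rangle=\int_E\frac{\Phi|_\HH}{\rho^*\mu|_\HH}\,d\nu
\end{equation}
for all $2n$-forms $\Phi$ in the ideal generated by such pullbacks. In
particular $\rho_*\nu=c\mu$. For an endomorphism $B$ of $T^{1,0}X$, put
$\psi_B([e])=\langle Be,e\rangle/|e|^2$. There is a bounded measurable
semipositive Hermitian endomorphism $Q$ of $T^{1,0}X$ such that
$$
\int_X\tr(QB)\,\mu=\int_E\psi_B\,d\nu
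$$
for all continuous $B$. Explicitly, $Q_x$ is the integral of the orthogonal
projections onto the lines $[e]$ against the fibre measure of $\nu$ over $x$.
Thus $\tr Q=c$.

We use the closedness of $S$ twice. First let $B$ be smooth, let $v$ be a
real vector field on $X$, and take $\Phi=d(\psi_B\,\rho^*\iota_v\mu)$ in
\eqref{nu}. The derivative of $\psi_B$ along the horizontal lift $\tilde v$
of $v$ is $\psi_{\nabla_vB}$. We get
$$
\int_X\big(\tr(Q\nabla_vB)+\tr(QB)\operatorname{div}v\big)\,\mu=0 .
$$
This means that $\nabla Q=0$ in the sense of distributions. Hence $Q$ is
smooth and parallel.

Next let $v,w$ be real vector fields on $X$, let $\eta$ be a $1$-form on $E$
that vanishes on $\HH$, and take $\Phi=d(\eta\w\rho^*\iota_w\iota_v\mu)$. The
integrand in \eqref{nu} is then
$d\eta(\tilde v,\tilde w)=-\eta([\tilde v,\tilde w])$, and so
$$
\int_E\eta\big([\tilde v,\tilde w]\big)\,d\nu=0 .
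$$
Since $\eta$ is arbitrary, the vertical part of $[\tilde v,\tilde w]$
vanishes on $\supp\nu$. Up to sign, this vertical part is the vector field on
the fibres induced by $R(v,w)$. Thus $R(v,w)e\in\C e$ for all
$[e]\in\supp\nu$ and all $v,w$. By Lemma~\ref{null}, $R(v,w)e=0$ for these
$e$, and hence $R(v,w)Q=0$.

The image of $Q$ is therefore a parallel subbundle with vanishing curvature.
Since $X$ is simply connected, it is spanned by parallel vector fields. By
Section~\ref{ricci} it is zero. Hence $c=\tr Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isol}]
The masses $\|T_j\|$ are bounded. By Lemma~\ref{mass}, a subsequence of the
strict transforms $\widetilde T_j$ converges to a closed positive current on
$Y$. Outside $E$ the limit is equal to $[Z]$. It is thus of the form
$[\widetilde Z]+S$, where $\widetilde Z$ is the strict transform of $Z$ and
$S$ is a closed positive current supported on $E$. We have
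$\pi_*S=c[\Delta]$, and so $\rho_*S=c[X]$.

The form $\theta$ is cohomologous to $-[E]$, and $\rho$ maps
$|\widetilde Z|\cap E$ to a set of dimension at most $n-2$. Therefore
$$
\int_{\widetilde Z}\theta\w\rho^*\omega^{n-1}
=-\int_{\widetilde Z\cdot E}\rho^*\omega^{n-1}=0 .
$$
Passing to the limit in the second inequality in \eqref{segreineq}, we get
$\int S\w\theta\w\rho^*\omega^{n-1}\le0$. By Proposition~\ref{horizontal},
$c=0$.
\end{proof}

\section{The mass estimate}\label{proofs}

\begin{prop}\label{estimate}
If $X$ is a Calabi--Yau manifold whose diagonal is rigid modulo $G$, then the
conclusion of Theorem~\ref{main}(ii) holds for $X$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the closure of the convex cone of classes of closed
positive currents of bidimension $(n,n)$ with no mass on the graphs
$\Gamma_g$, $g\in G$. We claim that $\{\Delta\}\notin\mathcal K$.

Assume that $T_j$ are such currents and that $\{T_j\}\to\{\Delta\}$. Their
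masses are bounded, so we may assume that they converge to an element of
$\CC(X)$. By hypothesis the limit is a convex combination
$\sum c_g[\Gamma_g]$. Choose $g_0$ with $c_{g_0}>0$. The automorphism
$\mathrm{id}\times g_0^{-1}$ permutes the graphs, so after applying it we may
assume that $g_0$ is the identity. Any other $g\in G$ has finite order and
preserves $\Omega$. Near a fixed point it is thus conjugate to a nontrivial
diagonal linear map of determinant $1$. Hence $\Gamma_g\cap\Delta$ has
dimension at most $n-2$. Now Theorem~\ref{isol} gives $c_{g_0}=0$, a
contradiction. The claim is proved.

By separation there is a linear form $\beta$ with $\beta\{\Delta\}=1$ that is
nonpositive on $\mathcal K$. Let $T$ be as in \eqref{deco}, and put
$a=\sum a_g$ and $\epsilon=|\{T\}-\{\Delta\}|$. Since
$\{T\}=a\{\Delta\}+\{T'\}$, we have $\beta\{T\}\le a$. Hence
$$
1-a\le\beta\big(\{\Delta\}-\{T\}\big)\le C_1\epsilon .
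$$
Since the mass depends linearly on the class, we also have
$$
\|T'\|+(a-1)\|[\Delta]\|=\|T\|-\|[\Delta]\|\le C_2\epsilon .
$$
These two inequalities give \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X'$ be the deformation given by Proposition~\ref{many}. By
Section~\ref{hk}(c) it satisfies the hypothesis of
Proposition~\ref{criterion}. In view of Proposition~\ref{twistor}, the
diagonal of $X$ is therefore rigid modulo $G$. Conversely,
$\{\Gamma_g\}=\{\Delta\}$ for $g\in G$ by the K\"unneth formula. This proves
(i), and (ii) follows from Proposition~\ref{estimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{known}]
The second Betti numbers of the five types are $22$, $23$, $7$, $8$ and $24$.
Each type has a projective member with a birational morphism that contracts a
prime divisor $D$. One can take the contraction of a $(-2)$-curve, the
Hilbert--Chow morphism, or O'Grady's resolution of a singular moduli space.
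The pullback of an ample class has positive square and is orthogonal to $D$
by the Fujiki relation. Hence $q(D)<0$, and \eqref{hyp} holds.

The group $G$ is trivial for all manifolds of these types by
\cite{Be,Og,MW}; see the summary in \cite[Section~1]{JL}. The estimate is
thus a special case of \eqref{stab}.

Numerical and homological equivalence coincide on $X\times X$ if $X$ is a
projective K3 surface, \cite{Li}. The same is true if $X$ is projective of
$K3^{[m]}$ type, since the Lefschetz standard conjecture holds for $X$,
\cite{CM}, and hence for $X\times X$. In these cases convergence of numerical
classes implies convergence in cohomology, and strong numerical rigidity
follows from the estimate.
\end{proof}

\section{Examples}\label{examples}

Our first example shows that the condition on $Z$ in Theorem~\ref{isol}
cannot be dropped.

\begin{ex}
Let $X$ be the Kummer surface of an abelian surface $A$, with exceptional
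curves $E_1,\ldots,E_{16}$. For $t\in A$ with $2t\ne0$, let $Z_t$ be the
closure in $X\times X$ of the set of pairs $(\pm x,\pm(x+t))$. It is the
birational image of the blow-up of $A$ at $32$ points, and it has degree $2$
over each factor. If $\alpha,\alpha'\in H^2(X,\R)$ come from $A$, then
$Z_t\cdot(\alpha\times\alpha')=2\,\alpha\cdot\alpha'$. The intersection
numbers of $Z_t$ with $E_i\times\alpha$, $\alpha\times E_i$ and
$E_i\times E_j$ vanish. Since $E_i^2=-2$, it follows that
$$
\{Z_t\}=2\{\Delta\}+\sum_{i=1}^{16}\{E_i\times E_i\}.
$$
Any limit of $[Z_t]$ as $t\to0$ is supported on
$\Delta\cup\bigcup_i(E_i\times E_i)$, so it is determined by its class. Thus
$[Z_t]\to2[\Delta]+\sum[E_i\times E_i]$, although $Z_t$ does not contain
$\Delta$. Here the surfaces $E_i\times E_i$ meet $\Delta$ in curves.
\end{ex}

\begin{ex}
Let $X$ be as in Theorem~\ref{known}, and let $\tau\colon\widehat X\to X$ be
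a bimeromorphic morphism from a compact K\"ahler manifold. If a closed
positive current of bidimension $(n,n)$ on $\widehat X\times\widehat X$ has
no mass on the diagonal, then neither has its direct image under
$\tau\times\tau$. Indeed, the part of the direct image carried by $\Delta$ is
a multiple of $[\Delta]$, and it vanishes over the open set where $\tau$ is
an isomorphism. The last paragraph of the proof of
Proposition~\ref{estimate} therefore applies to $\widehat X$, with the linear
form $\beta\circ(\tau\times\tau)_*$. So the estimate in Theorem~\ref{known}
holds for $\widehat X$, in particular for every blow-up of a K3 surface.
\end{ex}

Propositions~\ref{criterion} and~\ref{estimate} also apply to some manifolds
that are not hyperk\"ahler.

\begin{ex}
Let $S_1$ and $S_2$ be the blow-ups of $\PP^2$ at the base points of two
general pencils of cubics, and let $X=S_1\times_{\PP^1}S_2$ be Schoen's
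Calabi--Yau threefold, \cite{Sc}. Let $D$ be the preimage in $X$ of a
$(-1)$-curve on $S_1$ or $S_2$. Then $D$ is a prime divisor and $-D^2$ is the
class of an elliptic fibre, so $D^2\cdot\{\omega\}<0$.

We claim that $D$ is rigid. Write a closed positive current in $\{D\}$ as
$a[D]+S$, where $S$ has no mass on $D$. The proof of the second inequality in
\eqref{segreineq}, with $u_D$ in place of $\varphi$, gives
$$
0\le\{S\}\cdot D\cdot\{\omega\}=(1-a)\,D^2\cdot\{\omega\}.
$$
Thus $a\ge1$. Since $S$ is positive, it follows that $a=1$ and $S=0$.

A line through two base points becomes a $(-1)$-curve on $S_i$. The quotients
of the equations of such lines generate the function field of $S_i$, and
their divisors are supported on $(-1)$-curves. Together they generate the
function field of $X$. By Propositions~\ref{criterion} and~\ref{estimate},
both conclusions of Theorem~\ref{main} hold for $X$.
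\end{ex}

\end{document}
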